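# Total scalar curvature under a sectional curvature lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nan Li conjectured that the unit sphere maximizes total scalar curvature among closed $n$-manifolds with $\sec\ge1$. Ge–Li–Li and Xu proved this when the curvature operator satisfies $R\ge \mathrm{Id}$. We prove the conjecture, with rigidity, in three further cases: when the volume is at least a fraction $v_n\le0.997$ of that of the sphere, where $v_n\to\frac12$; when $R\ge\kappa_n\mathrm{Id}$, where $\kappa_n<1$ and $\kappa_n\to0$; and when $R\ge0$ and $n$ is even and large.

## 1. Introduction

Let $(M^n,g)$, $n\ge3$, be closed and connected with $\sec\ge1$, and let $R$ be its curvature operator. Let $\omega_n$ be the volume of the unit $n$-sphere, and put
$$v=\frac{\operatorname{Vol}M}{\omega_n},\qquad D=\frac1{2(n-1)\omega_n}\int_M\big(\mathrm{Scal}-n(n-1)\big).$$
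By Bishop's theorem $v\le1$, with equality only for the unit sphere. The smooth case of Li's conjecture [L, Conjecture 1.14] states that
$$\int_M\mathrm{Scal}\le n(n-1)\omega_n,\qquad\text{equivalently}\qquad D\le\tfrac n2(1-v).\tag{1}$$

### Previous results

- Petrunin [P] proved $D\le C(n)$. Jiang and Li [JL] improved this to $D\le C(n)(1-v)$, with an unspecified constant.
- Ge, Li and Li [GLL], and independently Xu [X], proved $D\le1-v$, and hence (1), when $R\ge\mathrm{Id}$. This settles $n=3$.
- For complete noncompact manifolds with $\sec\geq0$, Xu [X] proved sharp asymptotic analogues in dimensions at most six, and in the presence of a pole or a positive-dimensional soul. Hu [H] found the sharp first-order coefficient in the volume deficit. He assumes that the asymptotic volume ratio is at least $1-\delta_n$, with $\delta_n\le1/(520n^2)$, and his remainder depends on $n$.

### New results

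Below, $C$ and $c$ denote positive absolute constants.

**Theorem 1.** *There are absolute constants $C_0,n_0$ such that (1) holds, with equality only for the unit sphere, whenever $\sec\ge1$ and one of the following holds:*

*(a) $v\ge\min\{0.997,\ \frac12+C_0\frac{\log n}{n}\}$;*

*(b) $R\ge\kappa_n\mathrm{Id}$, where $\kappa_n=\min\{1-\frac1{6n},\ \frac{C_0}{\sqrt n}\}$;*

*(c) $R\ge0$, and $n\ge n_0$ is even.*

Case (a) makes no assumption on the curvature operator. Case (b) contains the sharp bound (1) and its rigidity statement from [GLL] and [X] in every dimension.

Theorem 1 rests on two estimates. The first is independent of the dimension. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

**Theorem 2.** *Suppose $\sec\ge1$ and $\frac12<v<1$, and put $a=\Phi^{-1}(v)$. For every $\alpha>0$,*
$$\Big(1-\frac{\arctan\sqrt\alpha}{\sqrt\alpha}\Big)D\ \le\ I_\alpha(a):=\int_a^\infty\Phi\Big(\frac{a\sqrt{1+\alpha}-z}{\sqrt\alpha}\Big)^{-\alpha}\varphi(z)\,dz.\tag{2}$$
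*In particular:*

*(i) $D\le2.4\,(1-v)$ if $v\ge0.997$;*

*(ii) $D\le(1+o(1))(1-v)$ as $v\to1$, uniformly in $n$;*

*(iii) $D\le C\delta^{-1}\log(e/\delta)$, where $\delta=v-\frac12$.*

Round spheres of radius tending to $1$ show that the coefficient in (ii) is optimal.

**Theorem 3.** *Suppose $M$ is simply connected and $\sec\ge1$.*

*(i) If $R\ge\kappa\,\mathrm{Id}$ with $0<\kappa\le1$, then $D\le C\kappa^{-1/2}n^{3/4}$.*

*(ii) If $R\ge0$ and $n$ is even, then $D\le C\chi(M)\,n^{3/4}$.*

We do not prove the full conjecture, nor the exact inequality $D\le1-v$ under the new hypotheses. The constants $C_0,n_0$ are effective, but we do not compute them.

**Borrowed ideas.** Pairing the Einstein tensor with Hessian comparison appears in [X], and averages of Busemann functions appear in [H]. The weight in Section 2 is inspired by Nakamura and Tsuji's work on negative powers of Laplace transforms under heat flow [NT]. Section 3 uses Slepian-type Gaussian interpolation, and Lemma 7 is modelled on operator scaling [Gu].

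## 2. Proof of Theorem 2

We integrate the scalar curvature of the cone over $M$ against a weight depending on a scale $\lambda$. The integral tends to zero as $\lambda\to0$ and controls $D$ as $\lambda\to\infty$. Its growth is bounded by the loss of volume along geodesics from one point.

### 2.1. The cone

Let $X=(0,\infty)\times M$, with metric $g_X=dr^2+r^2g$ and dimension $d=n+1$. It has $\sec\ge0$ and scalar curvature $S=r^{-2}(\mathrm{Scal}-n(n-1))$. Let $d\gamma=(2\pi)^{-d/2}e^{-r^2/2}\,d\mathrm{vol}$, and let $\gamma_d$ be the standard Gaussian measure on $\mathbb R^d$. Radial integration gives
$$\gamma(X)=v,\qquad\int_X\frac S2\,(2\pi\tau)^{-d/2}e^{-r^2/2\tau}=\frac D\tau\quad(\tau>0).\tag{3}$$

For $x=(r,\xi)$ and $y=(s,\zeta)$, put $|y|=s$ and $x\cdot y=rs\cos\operatorname{dist}(\xi,\zeta)$. By Hessian comparison, $u=\cos\operatorname{dist}(\cdot,\zeta)$ satisfies $\nabla^2u+ug\ge0$ weakly. Hence $x\mapsto x\cdot y$ is convex along geodesics of $X$.

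Fix $x$. For almost every $y$, the gradient $Y_x(y)=\nabla_x(x\cdot y)$ exists and equals $s(\cos\ell\,\partial_r+\sin\ell\,e)$. Here $\ell=\operatorname{dist}(\xi,\zeta)$, and $e$ is the unit direction from $\xi$ to $\zeta$. Thus
$$|Y_x(y)|=|y|,\qquad\langle Y_x(y),r\partial_r\rangle=x\cdot y.$$
The map $Y_x$ is injective, and Bishop's Jacobian comparison gives
$$(Y_x)_*\mathrm{vol}=J_x(Y)\,dY,\qquad0\le J_x\le1,\qquad\int J_x\,d\gamma_d=v,\tag{4}$$
with $J_x$ homogeneous of degree zero.

Fix $p\in X$ with $|p|=1$, and set
$$f(x)=\tfrac12\operatorname{dist}(p,x)^2=\tfrac12(r^2+1)-x\cdot p,\qquad\beta_y(x)=x\cdot y-p\cdot y.$$
Since $\beta_y$ is convex and vanishes at $p$, almost everywhere
$$\langle\nabla f,\nabla\beta_y\rangle\ge\beta_y,\qquad\beta_y(\exp_pz)\ge\langle z,Y_p(y)\rangle.\tag{5}$$

### 2.2. An integral inequality

**Lemma 4.** *Let $w\ge0$ and $h$ be locally Lipschitz on $X$, with $w,h,|\nabla w|,|\nabla h|=O(e^{-r})$. Suppose $\nabla^2w\le P$ as distributions, where $P$ is a locally bounded symmetric tensor with $\operatorname{tr}P-P(e,e)\le h$ for every unit vector $e$. Then*
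$$-\int_X\frac S2\big((n-1)w+\langle\nabla f,\nabla w\rangle\big)\le\int_X\big((n+1)h+\langle\nabla f,\nabla h\rangle\big).$$

*Proof.* Write $x\cdot p=ru$. Greene–Wu smoothing [GW], followed by the addition of small constants, gives smooth $u_k\to u$ uniformly with $\nabla^2u_k+u_kg\ge0$. By uniform semiconvexity, $\nabla u_k\to\nabla u$ boundedly and almost everywhere. So it suffices to prove the inequality for $f_k=\frac12(r^2+1)-ru_k$. Put
$$A=g_X-\nabla^2f_k,\qquad T=(\operatorname{tr}A)g_X-A,\qquad G=\tfrac S2g_X-\operatorname{Ric}.$$
We have $A=\nabla^2(ru_k)\ge0$, so $T\ge0$. Also $G\ge0$, because $\sec\ge0$. Moreover,
$$\operatorname{div}T=\operatorname{Ric}(\nabla f_k),\qquad\operatorname{div}G=0,\qquad\operatorname{tr}G=(n-1)S/2.$$

The fields $wG\nabla f_k$, $T\nabla w$ and $h\nabla f_k$ decay exponentially at infinity and are $O(r^{-2})$ as $r\to0$. A cutoff at $r=\varepsilon$ therefore produces errors $O(\varepsilon^{n-2})$, and we may integrate by parts.

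The identity $\int\operatorname{div}(wG\nabla f_k)=0$ gives
$$-\int\frac S2\big((n-1)w+\langle\nabla f_k,\nabla w\rangle\big)=-\int w\langle G,A\rangle-\int\langle\operatorname{div}T,\nabla w\rangle.$$
The first term on the right is nonpositive. Diagonalizing $A$ shows that $\langle T,\nabla^2w\rangle\le\langle T,P\rangle\le h\operatorname{tr}A$. So the second term is at most
$$\int h\operatorname{tr}A=\int\big((n+1)h+\langle\nabla f_k,\nabla h\rangle\big).\qquad\square$$

### 2.3. The weight

For $\alpha,\lambda>0$, write $\tau=1+\alpha$ and define
$$Z(x)=\int_X\exp\Big(\frac{\beta_y(x)}{\lambda\sqrt{\alpha\tau}}\Big)\,d\gamma(y),\qquad W_{\alpha,\lambda}=(2\pi\tau\lambda^2)^{-d/2}Z^{-\alpha}.$$
Restricting the integral to $\operatorname{dist}(\xi,\zeta)\le\pi/3$ and $L\le|y|\le L+1$, with $L$ arbitrary, shows that $Z$ grows faster than any exponential in $r$. The first derivatives of $\log Z$ grow at most polynomially, because $|\beta_y|\le(r+1)|y|$ and $|\nabla\beta_y|\le|y|$. Thus $W$ and its first derivatives are $O(e^{-r})$, locally uniformly in $(\alpha,\lambda)$.

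The dimension cancels in the next computation.

**Lemma 5.** *As distributions, $\nabla^2W\le\lambda^{-2}WQ$, where $Q$ is locally bounded and, for every unit vector $e$,*
$$\operatorname{tr}Q-Q(e,e)\le2\partial_\alpha\log W+1/\alpha.$$

*Proof.* Rescaling $y$ gives $Z=(2\pi\alpha/\tau)^{-d/2}N$, where
$$N=\int_X\exp\Big(\frac{\beta_y(x)/\lambda-\tau|y|^2/2}{\alpha}\Big)\,dy.$$
Let $q$ be this integrand divided by $N$, a probability density on $X$. Let $m$ and $K$ be the mean and covariance of $Y_x(y)$ under $q$. Convexity of $\beta_y$ gives
$$\frac{\nabla Z}Z=\frac m{\lambda\alpha},\qquad\frac{\nabla^2Z}Z\ge\frac{K+m\otimes m}{(\lambda\alpha)^2}.$$
So the Hessian bound holds with $Q=m\otimes m-K/\alpha$.

Put $\mathcal H=-\int q\log q$. Differentiation gives $\partial_\alpha(\alpha\log N)=\mathcal H-\frac12\int|y|^2q$. Since $|y|=|Y_x(y)|$, it follows that
$$2\partial_\alpha\log W=|m|^2+\operatorname{tr}K-2\mathcal H+d\log(2\pi\alpha/\tau).$$
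By (4), the Lebesgue density of $Y_x(y)$ is at most $q(y)$. Hence $\mathcal H$ is at most the entropy of $Y_x(y)$. Gaussians maximize entropy at fixed covariance, so $2\mathcal H\le\log\det(2\pi eK)$.

Write the eigenvalues of $K$ as $\alpha k_i/\tau$, with $k_1$ the largest. Then $\operatorname{tr}Q=|m|^2-\sum k_i/\tau$, and
$$2\partial_\alpha\log W\ge|m|^2+\sum_i\Big(\frac\alpha\tau k_i-1-\log k_i\Big)=\operatorname{tr}Q+\sum_i(k_i-1-\log k_i).$$
Every term of the last sum is nonnegative, and $-Q(e,e)\le k_1/\tau$. Finally,
$$\max_{k>0}\big(k/\tau-(k-1-\log k)\big)=\log(\tau/\alpha)\le1/\alpha.\qquad\square$$

### 2.4. Varying the scale

Fix $0<\alpha_0<\alpha_1$, and put
$$w_\lambda=\lambda^2\int_{\alpha_0}^{\alpha_1}\sqrt\alpha\,W_{\alpha,\lambda}\,d\alpha,\qquad\Theta(\lambda)=\int_X\frac S2w_\lambda.$$
Note that $\sqrt\alpha\,(2\partial_\alpha W+W/\alpha)=2\partial_\alpha(\sqrt\alpha\,W)$. By Lemma 5, Lemma 4 therefore applies to $w_\lambda$ with $h=2\sqrt{\alpha_1}\,W_{\alpha_1,\lambda}$.

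The first inequality in (5) gives $\lambda\partial_\lambda Z+\langle\nabla f,\nabla Z\rangle\ge0$. Hence $\lambda\partial_\lambda w_\lambda\le-(n-1)w_\lambda-\langle\nabla f,\nabla w_\lambda\rangle$. As $S\ge0$, we obtain
$$\lambda\Theta'(\lambda)\le2\sqrt{\alpha_1}\int_X\big((n+1)W_{\alpha_1,\lambda}+\langle\nabla f,\nabla W_{\alpha_1,\lambda}\rangle\big).\tag{6}$$

*Small scales.* By (4) and the second inequality in (5),
$$W_{\alpha,\lambda}(\exp_pz)\le\lambda^{-d}U_\alpha(z/\lambda),\tag{7}$$
where
$$U_\alpha(z)=(2\pi\tau)^{-d/2}\Big(\int e^{\langle z,Y\rangle/\sqrt{\alpha\tau}}J_p(Y)\,d\gamma_d(Y)\Big)^{-\alpha}.$$
Since $v>\frac12$, we have $a>0$. For each unit vector $e$, the half-space $\{\langle e,Y\rangle\ge a/2\}$ has $J_p\gamma_d$-measure at least $v-\Phi(a/2)>0$. So $U_\alpha$ decays exponentially, uniformly for $\alpha\in[\alpha_0,\alpha_1]$. The function $S$ is bounded on $\{r\ge\frac12\}$ and integrable on $\{r\le\frac12\}$. Thus (7) gives $\Theta(\lambda)\to0$ as $\lambda\to0$.

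*Large scales.* As $\lambda\to\infty$, we have $\beta_y(\lambda x)/\lambda\to x\cdot y$. By (4), $\int e^{x\cdot y/\sqrt{\alpha\tau}}d\gamma(y)\le e^{r^2/(2\alpha\tau)}$. Therefore
$$\lim_{\lambda\to\infty}\lambda^dW_{\alpha,\lambda}(\lambda x)\ge(2\pi\tau)^{-d/2}e^{-r^2/2\tau}.$$
Rescaling, Fatou's lemma and (3) give
$$\liminf_{\lambda\to\infty}\Theta(\lambda)\ge D\int_{\alpha_0}^{\alpha_1}\frac{\sqrt\alpha}{1+\alpha}\,d\alpha.$$

*The total increase.* Write the volume form in polar coordinates at $p$ as $t^nj_e(t)\,dt\,de$, with $j_e=0$ from the cut time onward. We ignore the single direction pointing at the apex. Each $j_e$ is nonincreasing, from $1$ to a limit $j(e)$. The mean of $j$ is the asymptotic volume ratio of $X$, which is $v$.

With $W=W_{\alpha_1,\lambda}$, the integral in (6) equals
$$\iint\partial_t\big(t^dW(\exp_pte)\big)j_e(t)\,dt\,de=\iint t^dW(\exp_pte)\,(-dj_e(t))\,de.$$
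The measure $-dj_e$ is nonnegative and has mass $1-j(e)$. Apply (7), integrate (6) against $d\lambda/\lambda$, and use
$$\int_0^\infty(t/\lambda)^dU(te/\lambda)\,\frac{d\lambda}\lambda=\int_0^\infty\rho^nU(\rho e)\,d\rho.$$
Now let $\alpha_0\to0$ and rename $\alpha_1$ as $\alpha$. With $j$ extended homogeneously of degree zero, we get
$$\Big(1-\frac{\arctan\sqrt\alpha}{\sqrt\alpha}\Big)D\le\int_{\mathbb R^d}(1-j)\,U_\alpha\,dz.\tag{8}$$

### 2.5. Gaussian rearrangement

Let $\mathcal Pk(z)=\int k\big((z+\sqrt\alpha\,Y)/\sqrt\tau\big)\,d\gamma_d(Y)$ be the Ornstein–Uhlenbeck operator. Complete the square in $U_\alpha$ and use the homogeneity of $J_p$ and $j$. The right side of (8) becomes
$$\int(1-j)\,F(b)\,d\gamma_d,\qquad b=\mathcal P(1-J_p),\quad F(t)=(1-t)^{-\alpha}.$$

Borell's theorem [B] states that, among functions $k_1,k_2:\mathbb R^d\to[0,1]$ with prescribed Gaussian means, $\int k_1\mathcal Pk_2\,d\gamma_d$ is maximized by indicators of nested half-spaces. Put
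$$b_0=\mathcal P\mathbf 1_{\{z_1>a\}}=1-\Phi\big((a\sqrt\tau-z_1)/\sqrt\alpha\big).$$
By Borell's theorem, the decreasing rearrangements satisfy $\int_0^sb^*\le\int_0^sb_0^*$ for all $s\in[0,1]$. The function $F$ is increasing and convex, and $1-j$ takes values in $[0,1]$ with mean $1-v$. The Hardy–Littlewood–Pólya majorization inequality now gives
$$\int(1-j)F(b)\,d\gamma_d\le\int_0^{1-v}F(b^*)\le\int_0^{1-v}F(b_0^*)=I_\alpha(a).$$
This proves (2).

### 2.6. The three consequences

Since $(\log\Phi)''>-1$, the integrand of $I_\alpha(a)$ is log-concave. Bound its logarithm by the tangent line at $z=a$, and use Mills' inequality $\varphi(a)\le(a+1/a)(1-v)$. With $y_0=a(\sqrt\tau-1)/\sqrt\alpha$, this gives
$$\frac{I_\alpha(a)}{1-v}\le\Phi(y_0)^{-\alpha}\,\frac{a+1/a}{a-\sqrt\alpha\,\varphi(y_0)/\Phi(y_0)}\tag{9}$$
whenever the denominator is positive. For fixed $\alpha$, the right side tends to $1$ as $a\to\infty$. Since $\alpha$ may be arbitrarily large, (ii) follows.

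For (i), take $\alpha=24$. As $\Phi(2.7)<0.997$, we have $a>2.7$ and $y_0>2.2$. Hence $\Phi(y_0)>0.986$ and $\varphi(y_0)<0.0355$. The right side of (9) is then at most
$$0.986^{-24}\cdot\frac{2.7+1/2.7}{2.7-0.18}<1.41\cdot1.22.$$
Also $(1-\arctan\sqrt{24}/\sqrt{24})^{-1}<1.39$, and $1.41\cdot1.22\cdot1.39<2.4$.

For (iii), we may assume $a\le3$, by (i). Let $\alpha\le1$. The inequality $\Phi(-y)\ge\varphi(y)/(1+y_+)$, valid for all real $y$, bounds the integrand of $I_\alpha(a)$ by $C(1+z)^\alpha e^{-az}$. So $I_\alpha(a)\le Ca^{-1-\alpha}\le C\delta^{-1-\alpha}$. The coefficient of $D$ in (2) is at least $\alpha/6$. Take $\alpha=1/\log(e/\delta)$. $\square$

## 3. Proof of Theorem 3

### 3.1. Curvature polynomials

Let $A$ be an algebraic curvature operator with eigenvalues $\lambda_a$ and orthonormal eigenforms $\eta_a$. For $0\le k\le n/2$, the normalized Lipschitz–Killing polynomials are
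$$H_k(A)=\frac{2^k(n-2k)!}{n!}\sum\lambda_{a_1}\cdots\lambda_{a_k}|\eta_{a_1}\wedge\dots\wedge\eta_{a_k}|^2.$$
They satisfy $H_1=\mathrm{Scal}/(n(n-1))$ and $H_k(\mathrm{Id}+A)=\sum_j\binom kjH_j(A)$. For even $n$, the Chern–Gauss–Bonnet formula reads $\int_MH_{n/2}(R)=\chi(M)\omega_n/2$. See [GLL, §2].

It is proved in [GLL, §§3.1–3.2] that a closed simply connected manifold with $R>\mathrm{Id}$ satisfies
$$\int_M\sum_{j\le n/2}\binom{n/2}jH_j(R-\mathrm{Id})\le\omega_n.$$
All terms are nonnegative, and $\binom kj\le\binom{n/2}j$ for $j\le k\le n/2$. By scaling and passing to a limit, $R\ge\kappa\,\mathrm{Id}>0$ therefore implies
$$\int_MH_k(R)\le\kappa^{k-n/2}\omega_n\qquad(0\le k\le n/2).\tag{10}$$

For $A\ge0$, let $\Omega_A$ be the centered Gaussian skew-symmetric matrix with $\mathbb E\,\Omega_{ij}\Omega_{kl}=A_{ijkl}$. Viewing $\Omega$ as a two-form, we have $\det(s+\Omega)=\sum_ks^{n-2k}|\Omega^{\wedge k}|^2/k!^2$. The Bianchi identity says that $\mathbb E\,\Omega\wedge\Omega=0$. So in Wick's formula for $\mathbb E|\Omega^{\wedge k}|^2$, only the $k!$ pairings between the two copies of $\Omega^{\wedge k}$ survive. Thus
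$$\mathbb E\det(s+\Omega_A)=\sum_kc_ks^{n-2k}H_k(A),\qquad c_k=\frac{n!}{2^kk!\,(n-2k)!}.\tag{11}$$

### 3.2. A function that detects sectional curvature

For $s>0$ and skew $\Omega$, put $\psi(\Omega)=\det(s+\Omega)^{1/2}$. For any algebraic curvature operator $E$, let
$$\Delta_E=\sum_{i<j,\ k<l}E_{ijkl}\,\frac{\partial^2}{\partial\Omega_{ij}\,\partial\Omega_{kl}}.$$

**Lemma 6.** *In an orthonormal eigenbasis of $\Gamma=s(s^2-\Omega^2)^{-1}$, with eigenvalues $g_i>0$,*
$$\Delta_E\psi=\psi\sum_{i<j}E_{ijij}\,g_ig_j.$$
*In particular, $\Delta_E\psi\ge0$ if $E$ has nonnegative sectional curvature.*

*Proof.* Write $N=(s+\Omega)^{-1}=\Gamma+\Xi$, with $\Xi$ skew. For skew $\eta$,
$$\partial_\eta^2\psi/\psi=\tfrac14(\operatorname{tr}N\eta)^2-\tfrac12\operatorname{tr}(N\eta N\eta),$$
and $\operatorname{tr}\Gamma\eta=\operatorname{tr}\Gamma\eta\Xi\eta=0$. Summing over a spectral decomposition of $E$ gives, with all indices summed,
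$$\Delta_E\psi/\psi=\tfrac14E_{ijkl}\Xi_{ij}\Xi_{kl}+\tfrac12E_{ijkl}\Xi_{il}\Xi_{jk}-\tfrac12E_{ijkl}\Gamma_{il}\Gamma_{jk}.$$
Contract $E_{ijkl}+E_{iklj}+E_{iljk}=0$ with $\Xi_{il}\Xi_{jk}$. This shows that the first two terms cancel. The third is the stated sum. $\square$

Now fix an algebraic curvature operator $R\ge0$ with $\sec\ge1$, and put
$$\sigma=\mathrm{Scal}(R)-n(n-1),\qquad x=s^2,\qquad\Psi(\tau,t,x)=\mathbb E\,\psi(\Omega_{\tau\mathrm{Id}+tR}).$$
Here $\tau,t\ge0$ are independent variables. For $s>0$, the function $\psi$ is smooth with polynomially bounded derivatives. Gaussian integration by parts gives $\Psi_\tau=\frac12\mathbb E\Delta_{\mathrm{Id}}\psi$ and $\Psi_t=\frac12\mathbb E\Delta_R\psi$. Lemma 6, applied to $R-\mathrm{Id}$ and to $\mathrm{Id}$, yields $\Psi_t\ge\Psi_\tau\ge0$. Hence
$$\Psi(1-t,t,x)^2\le\Psi(0,1,x)^2\le\mathbb E\det(\sqrt x+\Omega_R)\qquad(0\le t\le1).\tag{12}$$
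We will bound the left side below in terms of $\sigma$.

### 3.3. The lower bound

**Lemma 7.** *There is a symmetric matrix $0<B\le I$ such that $R^B=R(B\cdot,B\cdot,B\cdot,B\cdot)$ has scalar curvature $n(n-1)$ and Ricci curvature at most $2n$.*

*Proof.* Maximize $4n\log\det P-\sum R_{ijkl}P_{ik}P_{jl}$ over $0<P\le I$. A maximizer exists because the sum is nonnegative. Let $B=P^{1/2}$. The first variation along $B(I+\varepsilon H)B$ is $2\operatorname{tr}((2n-\operatorname{Ric}^B)H)$.

Every $H\le0$ is admissible, so $\operatorname{Ric}^B\le2n$. Every symmetric $H$ supported on $\ker(I-P)^\perp$ is also admissible, so $\operatorname{Ric}^B=2n$ on that subspace. Let $l$ be its dimension. On $\ker(I-P)$, the hypothesis $\sec\ge1$ gives $\operatorname{Ric}^B\ge n-l-1$. Thus
$$\mathrm{Scal}(R^B)\ge2nl+(n-l)(n-l-1)\ge n(n-1).$$
Multiply $B$ by a suitable scalar in $(0,1]$. $\square$

From now on, $t=n^{-1/2}$ and $V(\tau,x)=\Psi(\tau,t,x)^4$.

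**Lemma 8.** *For $n\le x\le n+\sqrt n$,*
$$V(0,x)\ge c\,x^ne^{tn(n-1)/x}\,n^{-3}\sigma^2.$$

*Proof.* We may assume $\sigma>0$. Let $\Omega=\Omega_R$ and $\Omega'=B\Omega B$, so that $\Omega'$ has covariance $R^B$. Let $\mu_i$ and $\nu_i$, $1\le i\le n$, be the singular values of $\Omega$ and $\Omega'$ in decreasing order. Then $\nu_i\le\mu_i$. Both lists consist of equal pairs, followed by a zero if $n$ is odd. We have
$$\mathbb E\sum\nu_i^2=n(n-1),\qquad\mathbb E\sum\nu_i^4\le3\operatorname{tr}\big((\operatorname{Ric}^B)^2\big)\le12n^3.$$
For the fourth moment, write $\Omega'=\sum\xi_a\eta_a$ with independent standard normal $\xi_a$ and fixed skew $\eta_a$. Then apply Wick's formula, using $-\sum\eta_a^2=\operatorname{Ric}^B$ and $|\operatorname{tr}(\eta_a\eta_b\eta_a\eta_b)|\le\operatorname{tr}(\eta_a^2\eta_b^2)$.

The variable $L=\sum(\mu_i^2-\nu_i^2)$ is a nonnegative quadratic form in Gaussian variables, with mean $\sigma$. Diagonalizing it and using concavity of the logarithm gives $\mathbb E\log L\ge\log\sigma-C$. Because the singular values are paired,
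$$\prod_i(x+t\mu_i^2)\ge x^n\prod_i\Big(1+\frac{t\nu_i^2}x\Big)\cdot\Big(\frac{tL}{2(x+t\nu_1^2)}\Big)^2.$$
The moment bounds and $\log(1+u)\ge u-u^2/2$ give
$$\mathbb E\sum\log(1+t\nu_i^2/x)\ge tn(n-1)/x-6,\qquad\mathbb E\log(x+t\nu_1^2)\le\log(6n).$$
The lemma now follows from Jensen's inequality $V(0,x)\ge\exp\mathbb E\sum\log(x+t\mu_i^2)$. $\square$

**Lemma 9.** *For $0<\theta\le1/n$,*
$$\Big(\int_0^\infty V(1-t,x)\,e^{-x/\theta}\,\frac{dx}\theta\Big)^{1/2}\ge c\,\theta^{1/2}n^{-5/4}(n/e)^{n/2}\sigma.\tag{13}$$

*Proof.* In terms of the singular values of its argument, $\psi=\prod(x+\mu_i^2)^{1/4}$ and $g_i=s/(x+\mu_i^2)$. So Lemma 6 gives
$$\tfrac12\Delta_{\mathrm{Id}}\psi=\tfrac14\psi\big((\operatorname{tr}\Gamma)^2-\operatorname{tr}\Gamma^2\big)=x\big(\psi_{xx}+3\psi_x^2/\psi\big).\tag{14}$$
By Cauchy–Schwarz, $\mathbb E(\psi_x^2/\psi)\ge\Psi_x^2/\Psi$. Therefore $V_\tau\ge xV_{xx}$.

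For $0\le\tau\le1-t$, put $\vartheta=\theta+1-t-\tau$ and $k=\vartheta^{-2}e^{-x/\vartheta}$. Then $k_\tau=-(xk)_{xx}$. Since $V$ grows polynomially, for $0<\varepsilon<\theta$ we get
$$\frac d{d\tau}\int_\varepsilon^\infty kV\,dx\ge\big((xk)_xV-xkV_x\big)\big|_{x=\varepsilon}\ge-\theta^{-2}\varepsilon V_x(\tau,\varepsilon).$$
The function $V$ is increasing in $x$ and bounded near $x=0$. Hence $\int_0^{1-t}V_x(\tau,\varepsilon)\,d\tau$ is nonnegative and integrable in $\varepsilon$ near $0$. Its product with $\varepsilon$ thus tends to zero along some sequence $\varepsilon\to0$. Integrate in $\tau$ and use $1-t\le\theta+1-t\le1$ to obtain
$$\theta^{-2}\int_0^\infty e^{-x/\theta}V(1-t,x)\,dx\ge\int_n^{n+\sqrt n}e^{-x/(1-t)}V(0,x)\,dx.$$
On the last interval,
$$\frac x{1-t}\le x+tx+5,\qquad t\Big(x-\frac{n(n-1)}x\Big)\le3,\qquad x^ne^{-x}\ge e^{-1/2}(n/e)^n.$$
By Lemma 8, the last integral is at least $c\,n^{-5/2}(n/e)^n\sigma^2$. $\square$

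### 3.4. Proof of Theorem 3(i)

Take $\theta=\kappa/n$ and write $j=n-2k$. The $L^2(e^{-x/\theta}dx/\theta)$-norm of $x^{j/2}$ is $\theta^{j/2}\sqrt{j!}$. So (11), (12), (13) and Minkowski's inequality give, at each point of $M$,
$$c\,\kappa^{1/2}n^{-7/4}(n/e)^{n/2}\sigma\le\sum_kc_k(\kappa/n)^{j/2}\sqrt{j!}\,H_k(R).$$
By (10), the integral of the right side is at most $\omega_n\sum_kc_kn^{-j/2}\sqrt{j!}$.

Interpreting $(n/2)!$ by the gamma function, we have $(n/2)!/k!\le n^{j/2}$. With Stirling's formula this gives
$$c_k\le\frac{n!}{2^{n/2}(n/2)!}\,\frac{(2n)^{j/2}}{j!}\le C(n/e)^{n/2}\frac{(2n)^{j/2}}{j!}.$$
Since $\sum_j2^{j/2}/\sqrt{j!}$ converges, $\int_M\sigma\le C\kappa^{-1/2}n^{7/4}\omega_n$. This is (i). $\square$

### 3.5. Proof of Theorem 3(ii)

For even $n$, all eigenvalues of $\Gamma$ are paired, so $\operatorname{tr}\Gamma^2\le\frac12(\operatorname{tr}\Gamma)^2$. Also $\psi_s=\frac12\psi\operatorname{tr}\Gamma$. Hence (14) and Cauchy–Schwarz give $\Psi_\tau\ge\Psi_s^2/(2\Psi)$.

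The function $\psi$ is homogeneous of degree $n/2$ in $(s,\Omega)$, so
$$s\Psi_s+2\tau\Psi_\tau+2t\Psi_t=\tfrac n2\Psi.$$
All three terms on the left are nonnegative. At $\tau=1-t\ge\frac12$ this gives $\Psi_\tau\le n\Psi/2$, and hence $\Psi_s\le\sqrt n\,\Psi$. Using (11), and (12) in the limit $x\to0$, we find
$$V(1-t,x)\le e^{4\sqrt{nx}}\,V(1-t,0)\le e^{4\sqrt{nx}}\big(c_{n/2}H_{n/2}(R)\big)^2.$$
Insert this in (13) with $\theta=1/n$. Since $c_{n/2}\le C(n/e)^{n/2}$, we obtain the pointwise inequality
$$\mathrm{Scal}-n(n-1)\le Cn^{7/4}H_{n/2}(R).$$
The Chern–Gauss–Bonnet formula now gives (ii). $\square$

## 4. Proof of Theorem 1

If $v=1$, then $M$ is the unit sphere. A nontrivial universal cover multiplies the total scalar curvature by at least two, and hypotheses (b) and (c) lift to it. In case (a), Bishop's theorem already forces $M$ to be simply connected. We may therefore assume that $M$ is simply connected and $v<1$. We must show that (1) is strict.

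**Volume $v\ge0.997$.** For $n\ge5$, Theorem 2(i) gives $D\le2.4(1-v)<\frac n2(1-v)$.

For $n=3$, we have $R\ge\mathrm{Id}$, so $D\le1-v$ by [GLL].

For $n=4$, volume comparison gives $\operatorname{diam}M>\pi/2$. Hence $M$ is a homotopy sphere [GS]. With $E=R-\mathrm{Id}$, the Chern–Gauss–Bonnet formula reads
$$v+D+\omega_4^{-1}\int_MH_2(E)=1.$$
By Milnor's algebraic lemma [C], $H_2(E)\ge0$ for every four-dimensional curvature tensor $E$ with nonnegative sectional curvature. So again $D\le1-v$.

From now on $v<0.997$, so it suffices to prove $D\le0.0015\,n$.

**Case (a).** Here $v-\frac12\ge C_0\log n/n$. For $C_0\ge1$, Theorem 2(iii) gives $D\le Cn/C_0$. This suffices when $C_0$ is large.

**Case (b).** If $\kappa_n=C_0/\sqrt n$, Theorem 3(i) gives $D\le Cn/\sqrt{C_0}$. Again this suffices when $C_0$ is large.

Otherwise $\kappa:=\kappa_n=1-\varepsilon$ with $\varepsilon=1/(6n)$, and we prove (1) directly. Apply the inequality $D\le1-v$ of [GLL] to the metric $\kappa g$, and then use Taylor's theorem:
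$$\frac{\int_M\mathrm{Scal}}{(n-1)\omega_n}\le2\kappa^{1-n/2}+(n-2)\kappa v\le n+(n-2)\kappa\Big[\frac n4\varepsilon^2\kappa^{-2-n/2}-(1-v)\Big].$$
Bernoulli's inequality gives $\kappa^{2+n/2}\ge29/36$. Also $n\varepsilon^2/4\le1/432$. The first term in the bracket is therefore at most $1/348<0.003$, and the bracket is negative.

**Case (c).** Since $\sec>0$, the manifold $M$ is irreducible. We use the classification of nonnegative curvature operators, completed by Böhm and Wilking (see [W, §1]). It states that a closed, simply connected, irreducible manifold with $R\ge0$ is diffeomorphic to a sphere, isometric to a symmetric space, or Kähler and biholomorphic to $\mathbb{CP}^{n/2}$.

If $M$ is diffeomorphic to a sphere, Theorem 3(ii) gives $D\le Cn^{3/4}\le0.0015\,n$ for $n\ge n_0$.

Otherwise $M$ carries an Einstein metric with the same volume and total scalar curvature as $g$. In the symmetric case, take $g$ itself. In the Kähler case, both quantities depend only on the Kähler class, which contains a multiple of the Fubini–Study metric. Write the Einstein constant as $(n-1)k$. Then $k\ge1$, because $\mathrm{Scal}_g\ge n(n-1)$. As $M$ is not a sphere, Bishop's theorem gives
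$$\int_M\mathrm{Scal}=n(n-1)k\operatorname{Vol}M<n(n-1)k^{1-n/2}\omega_n\le n(n-1)\omega_n.\qquad\square$$
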